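# Kim-type functions with norm terms and the classification of Dillon's APN hexanomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $q=2^m$ and $\sigma=2^k$ with $0<k<m$. We study the functions on $\mathbb F_{q^2}$ of the form

$$F(x)=K(x)+L(x^{q+1}),\qquad K(x)=a_0x^{\sigma q+q}+a_1x^{\sigma q+1}+a_2x^{\sigma+q}+a_3x^{\sigma+1},\tag{1}$$

where $a_i\in\mathbb F_{q^2}$ and $L:\mathbb F_q\to\mathbb F_{q^2}$ is additive. For $k=1$ and $L=0$ these include the Kim-type functions. For $k=1$ and $L(u)=bu+b'u^2$ they are the hexanomials that Dillon proposed in 2006 as a source of APN functions.

### Previous results

Building on Li, Li, Helleseth and Qu [LLHQ], Chase and Lisoněk [CL] proved that Kim-type APN functions with $m\ge4$ are affine equivalent to Gold functions. Göloğlu extended this to every $k$.

**Theorem G** ([G, Theorem 1.1]). *For $m\ge4$, the function $K$ is APN if and only if it is linearly equivalent to $x^{\sigma+1}$ with $\gcd(k,2m)=1$, or to $x^{\sigma+q}$ with $\gcd(m-k,2m)=1$.*

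For $L\neq0$, Budaghyan and Carlet [BC] found a family of APN hexanomials. In Carlet's bivariate form [C], it consists of the maps

$$C_f(x_1,x_2)=(f(x_1,x_2),\,x_1x_2)$$

on $\mathbb F_q^2$, where $\gcd(k,m)=1$ and $f=ax_1^{\sigma+1}+bx_1^\sigma x_2+cx_1x_2^\sigma+dx_2^{\sigma+1}$ has no nontrivial zero. For fixed $k$, all such $f$ are equivalent under scaling and $\mathrm{GL}_2(q)$ (see [G, §3]), so the $C_f$ form one EA-class.

The best classification result I know for $L\neq 0$ is due to Bartoli, Grimaldi and Stănică [BGS]. They give necessary conditions for Dillon's hexanomials to be APN when $q$ is large (their key theorem takes $q\ge2^{20}$), and some cases remain open. Adding terms $L(x^{q+1})$ to other functions has produced new APN families [LZLQ, HIK, SQL].

### New results

**Theorem 1.** *Let $F$ be as in (1), and assume one of the following:*

- *(a) $m\ge4$ and $L(u)=bu+b'u^\sigma$ with $b,b'\in\mathbb F_{q^2}$;*
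- *(b) $m\ge11$, $k=1$, and $L$ is arbitrary;*
- *(c) $m\ge20$, and $k$ and $L$ are arbitrary.*

*Then $F$ is APN if and only if $\gcd(k,m)=1$ and one of the following holds:*

- *(i) $L=0$ and $K$ is linearly equivalent to a Gold function as in Theorem G.*
- *(ii) $K$ has no nonzero root, its values lie in a line $\zeta\mathbb F_q$, and $L(u)\notin\zeta\mathbb F_q$ for all $u\ne0$.*

*In case (ii), $F$ is EA-equivalent to a Budaghyan–Carlet function $C_f$.*

Part (a) classifies Dillon's APN hexanomials for every $m\geq4$, as well as their analogues for every $k$. The bound $m\ge4$ is sharp. In Dillon's coefficients the answer is as follows.

**Corollary 2.** *Let $m\ge4$ and $(B,E)\ne(0,0)$. The function*
$$x(Ax^2+Bx^q+Cx^{2q})+x^2(Dx^q+Ex^{2q})+x^{3q}$$
*is APN on $\mathbb F_{q^2}$ if and only if all of the following hold:*

- *$A^{q+1}=1$ and $D=AC^q$;*
- *$X^3+CX^2+DX+A$ has no root with $X^{q+1}=1$;*
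- *exactly one of $B+AB^q$ and $E+AE^q$ is zero.*

*It is then EA-equivalent to a Budaghyan–Carlet function.*

The authors of [BGS] report tentatively that their sampled examples over $\mathbb F_{2^8}$ do not seem to be equivalent to Budaghyan–Carlet functions. By Corollary 2, those with $(B,E)\neq(0,0)$ must be.

**Theorem 3.** *For $m\ge3$, no $C_f$ is CCZ-equivalent to a permutation. Consequently, under any of (a), (b), (c), no APN function of the form (1) is CCZ-equivalent to a permutation.*

The second sentence follows from the first, Theorem 1, and the theorem of Göloğlu and Langevin [GL] that Gold APN functions in even dimension are not CCZ-equivalent to permutations. For even $m$, the first sentence can also be derived from the results on 3-to-1 functions in [BIK]. For odd $m$, I know only of computer verifications in small dimensions [GP, B].

The main tool is an exact count, obtained from the character table of $\mathrm{SL}_2(q)$, whose form does not depend on $k$. Theorem G is used only for $L=0$. No computer calculation is needed. I do not settle arbitrary $L$ below the bounds in (b) and (c).

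## 2. Setup

Write $\mathbb F=\mathbb F_q$, let $\operatorname{Tr}$ be its absolute trace, and put $\chi=(-1)^{\operatorname{Tr}}$ and $\mu=(-1)^m$. We use the standard facts that Gauss sums of nontrivial characters have modulus $\sqrt q$, and that
$$\Big|\sum_{t\ne0}\chi(at+b/t)\Big|\le2\sqrt q\qquad\text{for }(a,b)\ne(0,0).$$

Identify $\mathbb F_{q^2}$ with $V=\mathbb F^2$ using a basis $1,\xi$ with $\xi+\xi^q=1$. Put $[x,y]=x_1y_2+x_2y_1$. For a map $H$ on $V$, write $\partial H(x,y)=H(x+y)+H(x)+H(y)$. Since $x^{q+1}=x_1^2+x_1x_2+\xi^{q+1}x_2^2$, we have
$$\partial F(x,y)=\partial K(x,y)+L([x,y]).$$
The quadratic function $F$ is APN exactly when $\partial F(x,y)\ne0$ for all $\mathbb F_2$-independent $x,y$.

For $t\in\mathbb F$ we have $\partial F(x,tx)=(t+t^\sigma)K(x)$. So the APN condition on $\mathbb F$-dependent pairs is equivalent to
$$\gcd(k,m)=1\quad\text{and}\quad K(x)\ne0\ \text{ for all }x\ne0.\tag{2}$$
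**We assume (2) from now on.** In particular, $t\mapsto t^{\sigma-1}$ permutes $\mathbb F^*$. Define
$$N(w)=\#\{(x,y):[x,y]=1,\ \partial K(x,y)=w\},\qquad w_\lambda=L(\lambda^2)/\lambda^{\sigma+1}.$$
Every $\mathbb F$-independent pair has the form $(\lambda x,\lambda y)$ with $[x,y]=1$. Hence
$$F\text{ is APN}\iff N(w_\lambda)=0\ \text{ for all }\lambda\in\mathbb F^*.\tag{3}$$

The coordinates of $K$ are *$\sigma$-forms*, meaning functions
$$f(x)=ax_1^{\sigma+1}+bx_1^\sigma x_2+cx_1x_2^\sigma+dx_2^{\sigma+1}=[\phi(x),x],$$
where
$$\phi(x)=Ax^{(\sigma)},\qquad A=\begin{pmatrix}b&d\\a&c\end{pmatrix},$$
and $(\sigma)$ denotes the entrywise power. Put $\det f=\det A$, and let $r(f)$ be the number of zeros of $f$ on $\mathbb P^1(\mathbb F)$. Both are invariant under substitutions from $G=\mathrm{SL}_2(\mathbb F)$. If $\det f=1$, then $[\phi x,\phi y]=[x,y]^\sigma$.

Define two functions on $\mathbb F$:
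$$\epsilon(c)=\chi(1/c)\ \ (c\neq0),\qquad\epsilon(0)=0,\qquad \eta(c)=\#\{z\in\mathbb F:z^3+z=c\}-1.$$
For $j=\pm1$, let $U_j\le\mathbb F_{q^2}^*$ be the subgroup of order $q-j$. Each $c\ne0$ equals $\lambda+1/\lambda$ for some $\lambda\in U_{\epsilon(c)}\setminus\{1\}$. The order of $U_j$ is divisible by $3$ exactly when $j=\mu$. Fix a character $\theta_3$ of $U_\mu$ of order $3$.

**Lemma 4.**

1. *If $b,b'\in\mathbb F$ and $bb'=\gamma^2\ne0$, then $b/t+b't=c$ has $1+\epsilon(c/\gamma)$ solutions $t\in\mathbb F^*$.*
2. *We have $\eta(0)=1$. For $c=\lambda+1/\lambda\ne0$, we have $\eta(c)=0$ if $\epsilon(c)=-\mu$, and $\eta(c)=\theta_3(\lambda)+\bar\theta_3(\lambda)\in\{2,-1\}$ if $\epsilon(c)=\mu$.*
3. *We have $\sum_c\epsilon(c)=-1$ and $\sum_c\eta(c)=0$. For $\gamma\ne0$, we have $\sum_c\epsilon(c/\gamma)\epsilon(c)=q\mathbf 1_{\gamma=1}-1$.*
4. *For $\gamma\neq0$, the sum $J(\gamma)=\sum_c\epsilon(c/\gamma)\eta(c)$ satisfies $|J(\gamma)|\le2\sqrt q$. Also $J(1)=-\mu$.*

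*Proof.* Part 1 is the trace criterion for quadratic equations, and part 3 is immediate.

For part 2, the roots of $z^3+z=c\neq0$ are the three distinct elements $\rho+1/\rho$ with $\rho^3=\lambda$. Such a root lies in $\mathbb F$ exactly when $\rho\in U_{\epsilon(c)}$.

For part 4, substitute $z=y/(y+1)$:
$$J(\gamma)=1+\sum_{z\ne0,1}\chi\Big(\frac\gamma{z^3+z}\Big)=\sum_{y\ne0}\chi\Big(\frac{\gamma(y+1)^3}{y}\Big)=\chi(\gamma)\sum_{y\ne0}\chi\Big((\gamma+\sqrt\gamma)y+\frac\gamma y\Big).$$
Both claims follow. ∎

## 3. An exact count for one coordinate

For a nonzero $\sigma$-form $f$ with $r=r(f)$, define $n_f$ and $e_f$ by
$$n_f(c)=\#\{(x,y):[x,y]=1,\ \partial f(x,y)=c\}=q^2-q+2(r-1)+q\,e_f(c).\tag{4}$$

**Proposition 5.** *If $\det f=1$, then $r\in\{0,1,3\}$ and*
$$e_f(c)=1+(2r-1)\epsilon(c)+s\,\eta(c),\qquad\text{where } s=\mu(r^2-3r+1)=\pm1.$$

*Proof.* If $g\in G$ has columns $x,y$, then
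$$\partial f(x,y)=[\phi x,y]+[\phi y,x]=\operatorname{tr}(g^{-1}Ag^{(\sigma)}).$$
This identity is also used in [SQL]. The computation below is in the spirit of Shintani descent, but needs only Schur's lemma and the character table of $G$ [D, §38]:

| | identity | involutions | trace $c=\lambda+1/\lambda\ne0$ |
|---|---|---|---|
| class size | $1$ | $q^2-1$ | $q(q+\epsilon(c))$ |
| trivial | $1$ | $1$ | $1$ |
| $\mathrm{St}$ | $q$ | $0$ | $\epsilon(c)$ |
| $\psi_\theta$ | $q+j$ | $j$ | $j(\theta(\lambda)+\bar\theta(\lambda))$ if $\epsilon(c)=j$, otherwise $0$ |

Here $j=\pm1$, and $\theta$ runs over the nontrivial characters of $U_j$ up to inversion.

Consider the class function
$$\Phi(h)=\#\{g\in G:g^{-1}Ag^{(\sigma)}\in h^G\}\,/\,|h^G|.$$
If an irreducible representation $\pi$ has character $\psi$, then
$$\langle\Phi,\psi\rangle=\frac1{|G|}\operatorname{tr}\sum_g\pi(g)^{-1}\pi(A)\pi(g^{(\sigma)}).$$
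The sum intertwines $\pi$ with its twist by $\sigma$. So it vanishes unless $\psi$ is $\sigma$-invariant.

If $\psi_\theta$ is invariant, then $\theta^\sigma=\theta^{\pm1}$, so the order of $\theta$ divides $\gcd(\sigma^2-1,q^2-1)=3$. Therefore
$$\Phi=1+\alpha\,\mathrm{St}+\beta\,\psi_{\theta_3}$$
for some numbers $\alpha,\beta$.

*Computing $\alpha$.* The character $1+\mathrm{St}$ counts fixed points on $\mathbb P^1(\mathbb F)$. The matrix $g^{-1}Ag^{(\sigma)}$ fixes the point $p^{(\sigma)}$ exactly when $\phi(gp)=gp^{(\sigma)}$. Choose $g$ uniformly at random, and note that $\phi$ fixes exactly $r$ points.

For each of the three points with $p=p^{(\sigma)}$, this event has probability $r/(q+1)$. For each other point, 2-transitivity gives probability $(q+1-r)/(q(q+1))$. Thus
$$1+\alpha=\frac{3r}{q+1}+\frac{(q-2)(q+1-r)}{q(q+1)}=1+\frac{2(r-1)}q.$$

*Computing $\beta$.* The value $\Phi(1)$ counts pairs of $\phi$-fixed vectors with $[x,y]=1$. Each $\phi$-stable line contains exactly one nonzero fixed vector, because $t\mapsto t^{\sigma-1}$ is bijective.

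If $r\ge2$, there is therefore a fixed basis $x,y$. The fixed vectors are then exactly its $\mathbb F_2$-combinations, so $r=3$. Also $[x,y]^\sigma=[x,y]$ forces $[x,y]=1$. Hence $r\in\{0,1,3\}$ and $\Phi(1)=r(r-1)$ in all cases. This gives $\beta(q+\mu)=r^2-3r+1=\mu s$.

By Lemma 4(2), $\psi_{\theta_3}$ has value $\mu\eta(c)$ on the class of trace $c\ne0$. So for $c\neq0$,
$$n_f(c)=(q+\epsilon(c))\big(q+2(r-1)\epsilon(c)\big)+qs\,\eta(c).$$
The elements of trace zero are the identity and the involutions, so
$$n_f(0)=\Phi(1)+(q^2-1)(1+\beta\mu)=q^2+2(r-1)+qs.$$
Both formulas agree with the statement. ∎

If $f\ne0$ and $\det f=0$, then $f=\ell_1^\sigma\ell_2$ for linear forms $\ell_1,\ell_2$. After a substitution from $G$, either $f=x_1^\sigma x_2$ (*type I*, with $r=2$) or $f=ax_1^{\sigma+1}$ (*type II*, with $r=1$).

**Lemma 6.** *For type I, $e_f(0)=-2$ and $e_f(c)=1$ for $c\ne0$. For type II, $e_f(0)=2q-2$ and*
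$$e_f(c)=-1+\sum_\theta\theta(a/c)\,\mathfrak g(\theta)\qquad(c\ne0).$$
*Here $\theta$ runs over the characters of $\mathbb F^*$ of order $3$, of which there are none for odd $m$, and $\mathfrak g(\theta)=\sum_{z\ne0}\theta(z)\chi(z)$.*

*Proof.* For type I, fix $(x_1,y_1)\ne(0,0)$ and solve
$$x_1y_2+y_1x_2=1,\qquad x_1^\sigma y_2+y_1^\sigma x_2=c.$$
Each of the $(q-1)(q-2)$ $\mathbb F_2$-independent pairs gives one solution. Each of $(t,0),(0,t),(t,t)$ gives $q$ solutions if $c=t^{\sigma-1}$, and none otherwise. So $n_f(c)=(q-1)(q-2)+3q\mathbf 1_{c\ne0}$.

For type II, $n_f(c)/q$ counts the nonzero pairs with $a(x_1^\sigma y_1+x_1y_1^\sigma)=c$. For $c=0$ there are $3(q-1)$. For $c\ne0$, put $y_1=tx_1$ and $z=t+t^\sigma$. Since $\gcd(\sigma+1,q-1)$ is $3$ for even $m$ and $1$ for odd $m$, the count is
$$\sum_{z\ne0}(1+\chi(z))\Big(1+\sum_\theta\theta(az/c)\Big)=q-2+\sum_\theta\theta(a/c)\mathfrak g(\theta).\tag{5}$$
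Now compare with (4). ∎

## 4. Reduction of Theorem 1

Suppose first that $K$ takes its values in a line, so $K=\zeta f$ for a $\sigma$-form $f$. By (2), $r(f)=0$. Hence $\det f\ne0$, and we rescale so that $\det f=1$.

Proposition 5 gives $n_f(c)\ge q^2-3q-2>0$ for all $c$. Thus $N(w)=0$ exactly when $w\notin\zeta\mathbb F$. By (3), $F$ is APN exactly when (ii) holds. In that case $(y,u)\mapsto\zeta y+L(u)$ is an additive bijection. So $F$ is linearly equivalent to $(f(x),x^{q+1})$, and therefore EA-equivalent to $C_f$.

In view of Theorem G, it remains to prove the following.

> **Claim.** If the values of $K$ span $V$ over $\mathbb F$, if $L\ne0$, and if one of (a), (b), (c) holds, then $F$ is not APN.

Assume from here through Section 7 that the values of $K$ span $V$ and that $L\neq0$. For $v\in V$ put
$$f_v=[v,K],\qquad\delta(v)=\det f_v.$$
For $v\ne0$, the form $f_v$ is nonzero. Write $r_v$ and $e_v$ for its invariants.

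The quadratic form $\delta$ is nonzero. Otherwise the matrices of the $f_v$ would form a two-dimensional space of matrices of rank at most one. Such a space has a common kernel or a common image. Either gives a common nontrivial zero of all the $f_v$, contrary to (2).

Put $\mathcal C=\{v:\delta(v)=1\}$. It contains exactly one representative of each projective point at which $\delta\ne0$. Add representatives of the at most two *singular* points, where $\delta=0$, to obtain a set $P$ of representatives for $\mathbb P^1(\mathbb F)$. Then
$$\sum_{v\in P}r_v=q+1,\qquad N(w)=\sum_{v\in P}e_v([v,w]).\tag{6}$$

The first identity holds because, by (2), each projective point is a zero of exactly one $f_v$ with $v\in P$. For the second, consider $\sum_{v\in P} n_{f_v}([v,w])$. It counts a pair with $[x,y]=1$ exactly $q+1$ times if $\partial K(x,y)=w$, and once otherwise. So it equals $qN(w)+q^3-q$. Now apply (4) and the first identity.

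## 5. Hexanomials: case (a)

Here $w_\lambda=b/t+b't$ with $t=\lambda^{\sigma-1}$. Put $b_v=[v,b]$, $b'_v=[v,b']$ and
$$T_v=4(r_v-1)+\sum_{t\ne0}e_v(b_v/t+b'_vt).$$
By (6), $\sum_{\lambda\neq0} N(w_\lambda)=\sum_{v\in P}T_v$. We show that this sum is positive.

Lemma 4, Proposition 5 and Lemma 6 give the following values of $T_v$, where $r$ and $s$ belong to $f_v$.

| | $b_v=b'_v=0$ | exactly one is zero | $b_vb'_v=\gamma^2\ne0$ |
|---|---|---|---|
| $v\in\mathcal C$ | $(q-1)(1+s)+4(r-1)$ | $q-4+2r-s$ | $q-3+sJ(\gamma)+(2r-1)q\mathbf 1_{\gamma=1}$ |
| type I | $6-2q$ | $q+3$ | $q$ |
| type II | $2(q-1)^2$ | $1-q$ | $q+\sum_\theta\theta(a/\gamma)\mathfrak g(\theta)^2$ |

Indeed, in the three columns the sum over $t$ equals, respectively,
$$(q-1)e_v(0),\qquad\sum_{c\ne0}e_v(c),\qquad\sum_c(1+\epsilon(c/\gamma))e_v(c).$$

Since $(b,b')\ne(0,0)$, at most one $v$ lies in the first column. A singular point in another column has $T_v\ge-q$. So the singular points contribute at least $6-3q$ in total.

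If $v\in\mathcal C$ and $b_vb'_v=1$, then $T_v=2r_vq-3-s\mu\ge2r_vq-4$. Consider the quadratic form $\Delta(v)=\delta(v)+b_vb'_v$.

*Suppose $\Delta=0$.* Then $b_vb'_v=1$ throughout $\mathcal C$. Since $\sum_{\mathcal C}r_v\ge q-3$,
$$\sum_vT_v\ge2q(q-3)-4(q+1)+6-3q=2q^2-13q+2>0.$$

*Suppose $\Delta\ne0$.* Then at most two $v\in\mathcal C$ have $b_vb'_v=1$, and at most one lies in the first column. Each of these has $T_v\ge-4$. There are at least $q-4$ other points of $\mathcal C$. Since $q\geq16$, each of them has $T_v\ge q-3-2\sqrt q\ge5$. Hence
$$\sum_vT_v\ge5(q-4)-12+6-3q=2q-26>0.$$

This proves Theorem 1(a). ∎

**Sharpness.** For $q=8$, the Kim function [BDMW] is an exception with $L=0$. There are also exceptions with $L\neq 0$. On $\mathbb F_8^2$ take $K=(x_1^3,x_2^3)$ and $L(u)=(u,cu^2)$, where $c^3+c^2+1=0$. Two points have type II and $T_v=-7$. The other seven have $r=s=1$, $\gamma^2=c$ and $J(\gamma)=-3$, so $T_v=2$. The total is zero, so $F$ is APN.

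**Proof of Corollary 2.** Here $K=x^{3q}+Cx^{2q+1}+Dx^{q+2}+Ax^3$ and $L(u)=Bu+Eu^2$, so $L\ne0$. We translate condition (ii).

The $\mathbb F$-lines in $\mathbb F_{q^2}$ are the sets $\{y:y=\omega y^q\}$ with $\omega^{q+1}=1$. Comparing coefficients, $K=\omega K^q$ holds exactly when $A=\omega$ and $D=AC^q$. Next, $K=x^3(X^3+CX^2+DX+A)$ with $X=x^{q-1}$, which gives the root condition. Finally,
$$L(u)+AL(u)^q=(B+AB^q)u+(E+AE^q)u^2.$$
Both coefficients lie on the line $y=Ay^q$. So this expression has no root in $\mathbb F^*$ if and only if exactly one of them vanishes. ∎

## 6. A lemma on additive maps

The next lemma is needed both for arbitrary $L$ and for Theorem 3.

**Lemma 7.** *Let $m\ge3$ and $\gcd(k,m)=1$. For every additive $M:\mathbb F\to\mathbb F$ there are $y,z\in\mathbb F^*$ with $y^\sigma z+yz^\sigma=M(yz)$.*

*Proof.* Suppose not. Taking $y=z$ shows that $M$ is bijective. Taking $y=\lambda t$ and $z=\lambda/t$, Lemma 4(1) gives $\operatorname{Tr}(\lambda^{\sigma+1}/M(\lambda^2))=1$ for all $\lambda\ne0$.

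Let $R(u)=\sum_{i=0}^{m-1}a_iu^{2^i}$ be the inverse of $\lambda\mapsto M(\lambda^2)$. Write $R(u)^\sigma=\sum_i b_iu^{2^i}$, so that $b_i=a_{i-k}^\sigma$ with indices modulo $m$. Then
$$\operatorname{Tr}\Big(\sum_{i,j=0}^{m-1}a_ib_j\,u^{2^i+2^j-1}\Big)=1\qquad\text{for all }u\in\mathbb F^*.$$

We compare coefficients of the linearly independent functions $u^e$, $e\in\mathbb Z/(q-1)$. Squaring shifts the binary digits of an exponent cyclically. For $i\le j$, the ones of $2^i+2^j-1$ are at the positions $\{0,\dots,i-1\}\cup\{j\}$.

Only $i=j=m-1$ contributes to the constant term. So $\operatorname{Tr}(a_{m-1}b_{m-1})=1$.

For $1\le i\le m-2$, the set of positions above is a cyclic interval exactly when $j=i$ or $j=m-1$. The coefficient of $u^{2^{i+1}-1}$ therefore gives
$$a_ib_i+(a_ib_{m-1}+a_{m-1}b_i)^2=0.$$
As a quadratic form in $(a_i,b_i)$, the left side has no nontrivial zero, because $\operatorname{Tr}(a_{m-1}^2b_{m-1}^2)=1$. Hence $a_i=b_i=0$.

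Let $I=\{i:a_i\ne0\}$. Both $I$ and $I+k=\{i:b_i\ne0\}$ contain $m-1$ and lie in $\{0,m-1\}$. They have the same size, so $I=I+k$. This forces $I=\mathbb Z/m$, which is impossible for $m\ge3$. ∎

## 7. Arbitrary $L$: cases (b) and (c)

Define $\kappa\in\mathbb F$ by $\partial\delta(v,v')=\kappa[v,v']$. Call $w\in V$ *general* if $w\ne0$ and $\delta(w)\ne\kappa^2$. We show that few general vectors have $N(w)=0$, whereas an APN function would need many.

**Proposition 8.** *If $k=1$ and $m\ge11$, no general $w$ has $N(w)=0$. If $m\ge20$, at most $172$ general vectors $w$ have $N(w)=0$.*

*Proof.* Let $w$ be general, and choose $w^*$ with $[w^*,w]=1$. Put $\alpha_w=\kappa+\sqrt{\delta(w)}\ne0$. For $v\in\mathcal C$ write $\epsilon_w(v)=\epsilon([v,w])$ and $\eta_w(v)=\eta([v,w])$. When $[v,w]\ne0$,
$$\epsilon_w(v)=\chi\big(\delta(v)/[v,w]^2\big),\tag{7}$$
and the right side depends only on the projective point of $v$.

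**Step 1: first moments.** The vectors $v\in\mathcal C$ with $[v,w]=c$ are the vectors $cw^*+tw$ with
$$\delta(w)t^2+\kappa ct+c^2\delta(w^*)=1.$$
If $\kappa=0$, there is one solution for each $c$. If $\delta(w)=0$, there is one for each $c\ne0$ and none for $c=0$. Otherwise there are $1\pm\epsilon(c/\gamma)$ solutions, where $\gamma^2=\delta(w)/\kappa^2\ne1$ and the sign does not depend on $c$. In every case Lemma 4 gives
$$\Big|\sum_{\mathcal C}\epsilon_w\Big|\le2,\qquad\Big|\sum_{\mathcal C}\eta_w\Big|\le2\sqrt q.\tag{8}$$

**Step 2: a lower bound for $N(w)$.** By Lemma 4(2), the inequality $(s+\frac13)\eta\ge-\frac23(1+\mu\epsilon)$ holds pointwise for both $s=\pm1$. So for $v\in\mathcal C$,
$$e_v\ge\tfrac13+2(r_v-1)\epsilon+(1-\tfrac23\mu)\epsilon-\tfrac13\eta.$$
At a singular point, Lemma 6 gives $e_v\ge-1-2\sqrt q$. Summing with (6) and (8), we obtain
$$N(w)\ge\tfrac13\big(q-14\sqrt q-17\big)+2S(w),\qquad S(w)=\sum_{v\in\mathcal C}(r_v-1)\epsilon_w(v).\tag{9}$$

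**Step 3: the case $k=1$.** At the point $w^*+tw$, the right side of (7) is $\chi(\delta(w^*))\chi(\alpha_wt)$. Including the singular points changes $S(w)$ by at most $2$, and $\sum_t\chi(\alpha_wt)=0$. Hence
$$|S(w)|\le2+\Big|\sum_p\chi(\alpha_wh(p))\Big|,\qquad h=f_{w^*}/f_w,$$
where $p$ runs over the points of $\mathbb P^1(\mathbb F)$ that are not poles of $h$.

The cubic forms $f_{w^*}$ and $f_w$ are independent and have no common rational zero. So $h$ has degree $1$ or $3$. It thus has a pole of odd order, and at most one pole of even order.

The Artin–Schreier curve $y^2+y=\alpha_wh$ is therefore absolutely irreducible of genus at most $2$. The Hasse–Weil bound shows that the character sum has modulus at most $4\sqrt q+1$, where the $1$ allows for a pole of even order. By (9), for $m\ge11$,
$$N(w)\ge\tfrac13(q-38\sqrt q-35)>0.$$

**Step 4: correlations.** Now let $k$ be arbitrary. We show that for each general $w$, all general $w'\ne w$ with at most one exception satisfy
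$$\Big|\sum_{\mathcal C}\epsilon_w\epsilon_{w'}\Big|\le2\sqrt q+2.\tag{10}$$

Suppose $d=[w,w']\ne0$. Only the projective points $tw+w'$ with $t\ne0$ contribute. By (7), the summand there is
$$\pm\chi\big(\alpha_wt/d+\alpha_{w'}/(dt)\big),$$
with a constant sign. At most two singular points are omitted, so the Kloosterman bound gives (10).

Suppose $w'=aw$ with $a\ne0,1$. Then $\epsilon_w\epsilon_{w'}=\epsilon_{w''}$ with $w''=\frac a{a+1}w$. The line $\mathbb Fw$ contains at most one nonzero vector that is not general. So (8) gives (10) for all but at most one $a$.

**Step 5: Cauchy–Schwarz.** Let $m\ge20$, and suppose more than $172$ general vectors have $N(w)=0$. By Step 4 we can choose a set $Z$ of $n=87$ of them such that (10) holds for all distinct $w,w'\in Z$.

By (9), $-S(w)\ge(q-15\sqrt q)/6$ for $w\in Z$. Also $(r-1)^2\le r+1$ for $0\le r\le3$, so $\sum_{\mathcal C}(r_v-1)^2\le2(q+1)$ by (6). Therefore
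$$\frac{n^2(q-15\sqrt q)^2}{36}\le2(q+1)\sum_{v\in\mathcal C}\Big(\sum_{w\in Z}\epsilon_w(v)\Big)^2\le2(q+1)\big(n(q+1)+n^2(2\sqrt q+2)\big).$$
For $q\ge2^{20}$ this gives
$$\frac1n\ge\frac1{72}\Big(\frac{q-15\sqrt q}{q+1}\Big)^2-\frac{2\sqrt q+2}{q+1}>0.01348-0.00196>\frac1{87},$$
a contradiction. ∎

**Proposition 9.** *If $m\ge4$ and $F$ is APN, then $w_\lambda$ is general for at least $q/4-1$ values of $\lambda\in\mathbb F^*$.*

*Proof.* **Case $\kappa\ne0$.** Put $\Psi(u)=\delta(L(u))+\kappa^2u^{\sigma+1}$. With $u=\lambda^2$, the vector $w_\lambda$ is general exactly when $L(u)\ne0$ and $\Psi(u)\ne0$.

Suppose $\Psi$ vanishes identically. Polarizing gives
$$[L(u),L(u')]=\kappa(u^\sigma u'+uu'^\sigma).$$
For $\mathbb F_2$-independent $u_1,u_2$, the vectors $L(u_1),L(u_2)$ are then a basis of $V$. Taking $u'=u_1,u_2$ shows that $L(u)=bu+b'u^\sigma$ for some $b,b'$. Section 5 excludes this.

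So $\Psi$ is a nonzero map of algebraic degree at most two. By the minimum distance of the second-order Reed–Muller code, it is nonzero at $q/4$ or more points. Let $h=|\ker L|\le q/2$.

If $h\le2$, we are done, since $\Psi(0)=0$. Suppose $h\ge4$. On each coset of $\ker L$, the map $\Psi$ has at most three zeros, because $u^{\sigma+1}$ is at most 3-to-1. The nontrivial cosets thus give at least $(q/h-1)(h-3)$ suitable $u$. This expression is concave in $h$, and it is at least $q/4-1$ at both $h=4$ and $h=q/2$.

**Case $\kappa=0$.** Now $\delta(v)=[v,v_0]^2$ for some $v_0\ne0$, and $w$ is general exactly when $w\notin\mathbb Fv_0$. If $L(\mathbb F)\not\subseteq\mathbb Fv_0$, at least $q/2$ values of $\lambda$ work. It remains to exclude $L(u)=M(u)v_0$ with $M$ additive.

Choose $v_1$ with $[v_1,v_0]=1$. After a substitution from $G$, we may assume that $f_{v_0}$ is in the normal form of type I or II. Write
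$$f_{v_1}=ax_1^{\sigma+1}+bx_1^\sigma x_2+cx_1x_2^\sigma+dx_2^{\sigma+1}.$$
We have $\det(f_{v_1}+tf_{v_0})=1$ for all $t$. In type II this forces $d=0$, so $K(0,1)=0$, contrary to (2). In type I it forces $c=0$ and $ad=1$. Replacing $v_1$ by $v_1+bv_0$ gives
$$f_{v_0}=x_1^\sigma x_2,\qquad f_{v_1}=ax_1^{\sigma+1}+a^{-1}x_2^{\sigma+1}.$$

By Lemma 7, choose $p,z\in\mathbb F^*$ with $p^\sigma z+pz^\sigma=M(pz)$. The count (5) is positive, so there are $x_1,y_1$ with
$$D:=x_1^\sigma y_1+x_1y_1^\sigma=p^\sigma z/a.$$
Put $t=ap^{1-\sigma}$, $x_2=tx_1^\sigma$ and $y_2=ty_1^\sigma$. Then $[x,y]=tD=pz\ne0$ and $\partial f_{v_0}(x,y)=0$. Moreover
$$\partial f_{v_1}(x,y)=aD+a^{-1}t^{\sigma+1}D^\sigma=p^\sigma z+pz^\sigma=M([x,y]).$$
So $\partial F(x,y)=0$, and $F$ is not APN. ∎

**Proof of the Claim in cases (b) and (c).** Suppose $F$ is APN. In case (b), Propositions 8 and 9 contradict (3).

In case (c), fix $w\ne0$ and let
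$$X=\{\lambda\in\mathbb F:L(\lambda^2)=\lambda^{\sigma+1}w\}.$$
The map $\lambda\mapsto L(\lambda^2)$ is additive and $\lambda^{\sigma+1}$ is APN on $\mathbb F$. So distinct two-element subsets of $X$ have distinct sums, and $\binom{|X|}2\le q-1$. Since $0\in X$, fewer than $\sqrt{2q}$ nonzero $\lambda$ satisfy $w_\lambda=w$.

Propositions 8 and 9 now give $q/4-1\le172\sqrt{2q}$, which is false for $q\ge2^{20}$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

We use a necessary condition from [BDMW, GL]. Suppose a function $H$ on $\mathbb F_2^{2m}$ is CCZ-equivalent to a permutation. Then there are two complementary spaces of linear functionals $(\ell_1,\ell_2)$ whose nonzero members all give balanced functions $\ell_1(x)+\ell_2(H(x))$. For such a member, $\ell_2\circ H$ is not bent. The projections of the two spaces to the $\ell_2$-coordinate together span a space of dimension $2m$. So $H$ has a space of non-bent components of dimension at least $m$.

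Suppose $C_f$ has such a space. Rescale so that $\det f=1$, and write $f(x)=[\phi x,x]$. The components of $C_f$ are $\operatorname{Tr}(af(x)+bx_1x_2)$, and those with $a=0\ne b$ are bent. So the space is a graph $\{(a,M^*(a)):a\in\mathbb F\}$, where $M^*$ is the adjoint, for the trace form, of some additive map $M$.

By Lemma 7, for some $z\ne0$ the additive map $y\mapsto y^\sigma z+yz^\sigma+M(yz)$ is not injective, and hence not surjective. Choose $a\ne0$ orthogonal to its image, and put $b=M^*(a)$. Then
$$(az)^{1/\sigma}=az^\sigma+bz.\tag{11}$$

The quadratic component indexed by $(a,b)$ has polar form
$$\operatorname{Tr}\big[a\phi(x)+\phi^{-1}(ax)+bx,\ y\big].$$
This component is not bent, so some $x\ne0$ satisfies
$$\phi^{-1}(ax)=a\phi(x)+bx.\tag{12}$$

Put $v=az\,\phi(x)+az^\sigma x$. By (11) and (12),
$$\phi^{-1}(v)=(az)^{1/\sigma}x+z\,\phi^{-1}(ax)=(az^\sigma+bz)x+z\big(a\phi(x)+bx\big)=v.$$
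Hence $f(v)=[\phi v,v]=0$, so $v=0$. But then $\phi(x)\in\mathbb Fx$, so $f(x)=0$ with $x\neq0$. This contradicts the choice of $f$. ∎
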